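\documentclass{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{Matroid flat counts are nearly log-concave at long range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_i$ be the number of rank $i$ flats of a matroid. Mason's conjecture that the ratios $\lambda_i=W_{i+1}/W_i$ decrease is now known to be false. We show that it survives at long range, up to a power close to one: there is an absolute constant $C$ such that every matroid satisfies $\lambda_k\ge u\lambda_j^{1-1/u}$ whenever $u\ge 1$ and $j\ge Cuk$. A gap between $k$ and $j$ that is linear in $k$ is necessary. We obtain the exact inequality $\lambda_k\ge\lambda_j$ for $j\ge Ck\log n$ in every matroid on $n$ elements, and for $j\ge Ck$ in every graphic matroid. The proof rests on a sharp quantitative form of the top-heavy theorem.
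\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r$. Its Whitney numbers of the second kind $W_0,\dots,W_r$ count its flats by rank. We study their successive ratios
\[
\lambda_i=\frac{W_{i+1}}{W_i},\qquad 0\le i<r.
\]
Rota \cite{Rota} conjectured that the Whitney numbers are unimodal. Mason \cite{Mason} conjectured that they are log-concave, which can be phrased as follows.

\begin{conjecture}\label{conj:mason}
Every matroid of rank $r$ satisfies $\lambda_k\ge\lambda_j$ for all $0\le k\le j<r$.
\end{conjecture}

Both conjectures were refuted in 2026. Larson \cite{Larson} found a graph violating Conjecture~\ref{conj:mason}, and Divoux, Lowen, and Wang \cite{DLW} found a counterexample to unimodality. In \cite{DLLW}, these four authors showed that the Whitney numbers can have any number of peaks. This leaves the question of how much of Conjecture~\ref{conj:mason} is true.

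Two deep results hold for all matroids. The top-heavy conjecture of Dowling and Wilson \cite{DW1,DW2}, proved for realizable matroids in \cite{HW} and in general in \cite{BHMPW}, gives $\lambda_k\ge1$ when $2k<r$. The points-lines-planes conjecture $\lambda_1\ge\frac32\lambda_2$ was recently proved by Dong, Liu, and Mao \cite{DLM}, after partial results of Stonesifer \cite{Stonesifer} and Seymour \cite{Seymour}. The closest earlier work in higher rank is due to Lund \cite{Lund}. He proved log-concavity up to a factor depending on the index, for real and complex point sets satisfying a nondegeneracy condition. For general matroids and $k\ge2$, we know of no earlier bound on any later ratio $\lambda_j$ in terms of $\lambda_k$ alone.

We prove such a bound for all matroids and all $k$. It says that Conjecture~\ref{conj:mason} holds up to a power close to one as soon as $j$ is a large multiple of $k$.

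\begin{theorem}\label{thm:main}
Let $M$ be a matroid of rank $r$, let $k$ be a positive integer, and let $u\ge1$ be a real number. If $2^{12}uk\le j<r$, then
\[
\lambda_k\ \ge\ u\,\lambda_j^{\,1-1/u}.
\]
\end{theorem}

We have not tried to optimize the constant $2^{12}$. It cannot be taken below $9/7$: for each $s\ge 1$, Proposition~\ref{prop:sharp} gives matroids with $\lambda_{7s}\to0$ and $\lambda_{9s-1}\to\infty$.

The factor $u$ eventually outweighs the loss in the exponent, so Theorem~\ref{thm:main} yields exact instances of Mason's inequality. All logarithms are natural.

\begin{corollary}\label{cor:exact}
Let $M$ be a matroid of rank $r$, let $1\le k<r$, and let $x\ge\lambda_k$. Then $\lambda_j<x$ whenever $2^{12}k\max(3,\log x)\le j<r$. In particular,
\[
W_kW_{j+1}<W_{k+1}W_j\qquad\text{whenever}\qquad 2^{12}k\max(3,\log\lambda_k)\le j<r.
\]
\end{corollary}

Note that $\lambda_k$ is at most the size of the ground set. Log-concavity is equivalent to unimodality of the rescaled sequence $(W_i/x^i)_i$ for every $x>0$, and this equivalence drives the counterexamples in \cite{DLLW}. Corollary~\ref{cor:exact} limits how far apart the peaks of such a sequence can be. Once the sequence fails to increase at a positive index $k$, it decreases strictly from the index $2^{12}k\max(3,\log x)$ onward.

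For graphs, the class in which log-concavity was first seen to fail, we remove the logarithm. Recall that a \emph{frame matroid} is a restriction of a matroid having a basis $B$ such that each element is spanned by at most two members of $B$ \cite{Zaslavsky}. Graphic matroids, bicircular matroids, and Dowling geometries are examples.

\begin{theorem}\label{thm:frame}
Let $M$ be a frame matroid of rank $r$, and let $k$ be a positive integer. If $2^{12}k\le j<r$, then $(k+1)\lambda_k\ge j\lambda_j/768$. In particular, $W_kW_{j+1}<W_{k+1}W_j$.
\end{theorem}

We do not prove the exact inequality for all matroids in a range of $j$ that depends only on $k$. It may be that $\lambda_k\ge\lambda_j$ whenever $j\ge2k$; the first nontrivial case is the points-lines-planes inequality. Our methods also do not decide whether $W_3^2\ge W_2W_4$ always holds.

\medskip

We prove Theorem~\ref{thm:main} by trapping the ratios $\lambda_i$ between terms of a sequence that visibly decreases. For $1\le R\le r$, let $m_R$ be the largest number of pairwise disjoint independent sets of size $R$ in the simplification of $M$.

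\begin{theorem}\label{thm:sandwich}
Let $M$ be a matroid of rank $r$.
\begin{enumerate}[(1)]
\item If $1\le j<r$, then $\lambda_j\le m_{\lceil j/2\rceil}$.
\item If $k\ge1$ and $2^{11}k\le R\le r$, then
\[
\lambda_k\ \ge\ \frac{R}{2^8(k+1)}\,m_R^{\,1-2^9k/R}.
\]
\end{enumerate}
\end{theorem}

Part (1) is elementary. Part (2) is a substitute, valid in every matroid, for the theorems of Beck \cite{Beck}, Do \cite{Do}, and Lund \cite{Lund}, which say that a real point set spans many flats unless it is degenerate. Those theorems rely on incidence bounds that fail over finite fields. Projective geometries show that a loss of order $k/R$ in the exponent is unavoidable; see Example~\ref{ex:pg}.

The proof of (2) has two steps. The first is a quantitative top-heavy theorem. In its simplest form, it says that if $r>2k$ and every flat of rank $2k$ has at least $d$ covers, then $\lambda_k\ge(d+k)/(k+1)$. To prove it, we encode an interval of flats by a binary word, in such a way that raising the bottom of the interval only deletes letters. We then apply the top-heavy matching inside each flat of rank $2k+1$. The second step deals with flats that have few covers, as the apex of a cone does. We gather the causes of this behavior into one quotient of $M$, and we show by induction on $k$ that at least half of the rank $k$ flats are little affected by them.

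\medskip

Several ingredients have precedents. The words record a run of the greedy algorithm, and indexing flats by their lexicographically first bases is classical; see \cite{Bjorner} for related lexicographic methods. Our double count is in the spirit of Motzkin's proof of the de Bruijn--Erd\H{o}s theorem \cite{Motzkin}. The quotient is found by a standard increment argument. The examples showing that a linear gap is needed are a bounded-rank adaptation of the construction in \cite{DLLW}.

\subsection*{Organization of this paper}

Section~\ref{sec:expansion} contains the quantitative top-heavy theorem, Proposition~\ref{prop:expansion}. In Section~\ref{sec:long}, we combine it with a count of flats that have few covers, and we deduce all of the results stated above. Section~\ref{sec:short} shows that nothing similar holds at shorter range.

\section{Expansion of flats}\label{sec:expansion}

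Whitney numbers depend only on the lattice of flats, so we assume from now on that $M$ is simple. We write $E$ for its ground set, $\rk$ for its rank function, and $\cl$ for its closure operator. For a flat $G$ and a set or element $X$, we write $G\vee X$ for the closure of $G\cup X$. The \emph{covers} of $G$ are the flats $G\vee e$ with $e\notin G$. Other terminology follows \cite{Oxley}.

The only deep input to our proofs is the following case of the top-heavy theorem.

\begin{theorem}[{\cite[Theorem 1.1(2)]{BHMPW}}]\label{thm:topheavy}
Let $F$ be a flat of rank $2k+1$. There is an injection $\iota_F$ from the rank $k$ flats contained in $F$ to the rank $k+1$ flats contained in $F$ such that $L\subset\iota_F(L)$ for every $L$.
\end{theorem}

A \emph{quotient} of $M$ is a matroid $N$ on $E$ such that the \emph{defect}
\[
\delta(X)=\rk(X)-\rk_N(X)
\]
is a weakly increasing function of $X\subseteq E$. We write $\overline X$ for the closure of $X$ in $N$. This set is also a flat of $M$. The word ``flat'' will always refer to $M$. The quotients we use arise as follows. If $M$ is a restriction of a matroid $M^+$ and $V\subseteq E(M^+)$, then
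\begin{equation}\label{eq:quotient}
\rk_N(X)=\rk_{M^+}(X\cup V)-\rk_{M^+}(V)
\end{equation}
defines a quotient of $M$ with $\delta(E)\le\rk_{M^+}(V)$.

Fix a quotient $N$. Given flats $L\subseteq F$, we say that $F$ is a \emph{transverse extension} of $L$ if $\delta(F)=\delta(L)$. For flats $L\subseteq G\subseteq F$, this holds exactly when $G$ is a transverse extension of $L$ and $F$ is a transverse extension of $G$. A cover $G\vee e$ of $G$ is transverse exactly when $e\notin\overline G$.

Now fix a linear order on $E$. Call an element $e$ \emph{eligible} for a flat $G$ if $e\notin\overline G$ and $e$ is the least element of $(G\vee e)\setminus G$. The elements eligible for $G$ are in bijection with the transverse covers of $G$. We will use the following monotonicity:
\begin{equation}\label{eq:mono}
\text{if $G\subseteq G'$ and $e$ is eligible for $G'$, then $e$ is eligible for $G$.}
\end{equation}
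Indeed, $e\notin\overline{G'}\supseteq\overline G$. Since $e\notin G'$, we also have $(G\vee e)\cap G'=G$, and hence $(G\vee e)\setminus G\subseteq(G'\vee e)\setminus G'$.

By a \emph{word} we mean a finite string of zeros and ones that is empty or ends in a one. Given a flat $L$ and a word $w$, we scan $E$ in increasing order while maintaining a \emph{current flat}, which is initially $L$. When we reach an element $e$ that is eligible for the current flat $G$, we \emph{test} it by reading the next letter of $w$. If the letter is a one, we \emph{accept} $e$ and replace $G$ by $G\vee e$. If it is a zero, we \emph{reject} $e$ and keep $G$. The scan stops when $w$ or $E$ is exhausted. If all of $w$ has been read and the final flat is $F$, we say that $w$ \emph{leads from $L$ to $F$}. In that case $F$ is a transverse extension of $L$, and the number of ones in $w$ is $\rk F-\rk L$.

\begin{lemma}\label{lm:scan}
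Let $L$ be a flat.
\begin{enumerate}[(1)]
\item For each transverse extension $F$ of $L$, exactly one word leads from $L$ to $F$. We call it $w(L,F)$.
\item If $F$ is a transverse extension of $L$ and $P$ is a flat with $L\subseteq P\subseteq F$, then $w(P,F)$ is obtained from $w(L,F)$ by deleting letters.
\item Suppose that every transverse extension of $L$ of rank less than $\rk L+t$ has at least $d$ transverse covers. Then every word with $t$ ones and fewer than $d$ zeros leads from $L$ to some flat.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in E$, put $F_e=L\vee\{f\in F: f<e\}$.

(1) Accepting an element $e$ adds to the current flat only elements that are at least $e$. Therefore, in any scan that leads from $L$ to $F$, the current flat on reaching $e$ is $F_e$, and a tested element is accepted exactly when it lies in $F$. This determines the word.

For existence, scan $E$ and accept exactly those tested elements that lie in $F$, stopping if the current flat becomes $F$. Every $e\in F\setminus F_e$ is eligible for $F_e$. To see this, note that $F_e\vee e$ lies between $L$ and $F$, so it is a transverse cover of $F_e$, and that its elements smaller than $e$ all belong to $F_e$. By induction on $e$, the current flat on reaching $e$ is $F_e$, and so the scan ends at $F$.

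(2) On reaching $e$, the scan from $P$ to $F$ has current flat $P\vee F_e\supseteq F_e$. If it has not yet stopped, then $P\vee F_e\ne F$, so the scan from $L$ has not stopped either. By \eqref{eq:mono}, every element tested in the scan from $P$ is also tested in the scan from $L$. It receives the same letter in both scans, since the letter records whether it lies in $F$.

(3) Suppose that the scan exhausts $E$ with letters left unread, and let $G$ be the final flat. The last one in the word has not been read, so $G$ is a transverse extension of $L$ of rank less than $\rk L+t$. Hence at least $d$ elements are eligible for $G$. By \eqref{eq:mono}, each of them was tested when the scan reached it. None of them lies in $G$, so all were rejected. This requires $d$ zeros, a contradiction.
\end{proof}

\begin{proposition}\label{prop:expansion}
Let $k\ge0$ and $d\ge1$ be integers, and let $\mathcal L$ be a set of flats of rank $k$. Suppose that, for each $L\in\mathcal L$, every transverse extension of $L$ of rank at most $2k$ has at least $d$ transverse covers. Then
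\[
W_{k+1}\ \ge\ \frac{d+k}{k+1}\,\abs{\mathcal L}.
\]
\end{proposition}

\begin{proof}
A word with $t$ ones is determined by the lengths of the runs of zeros preceding its ones. Hence there are $\binom{d-1+t}{t}$ words with $t$ ones and fewer than $d$ zeros.

Consider the pairs $(L,F)$ such that $L\in\mathcal L$, the flat $F$ is a transverse extension of $L$ of rank $2k+1$, and $w(L,F)$ has fewer than $d$ zeros. By parts (1) and (3) of Lemma~\ref{lm:scan}, there are exactly $\abs{\mathcal L}\binom{d+k}{k+1}$ such pairs.

Send $(L,F)$ to $(P,F)$, where $P=\iota_F(L)$ is given by Theorem~\ref{thm:topheavy}. This map is injective. By Lemma~\ref{lm:scan}(2), the word $w(P,F)$ has fewer than $d$ zeros, and it has $k$ ones. The flat $P$ and this word determine $F$, so
\[
\abs{\mathcal L}\binom{d+k}{k+1}\ \le\ W_{k+1}\binom{d+k-1}{k}.
\]
Dividing by $\binom{d+k-1}{k}$ gives the result.
\end{proof}

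\begin{example}\label{ex:covers}
Take $N=M$, so that every extension is transverse. Suppose that $M$ has rank greater than $2k$ and that each flat of rank $2k$ has at least $d\ge1$ covers. By \eqref{eq:mono}, the same is true of each flat of smaller rank, so $\lambda_k\ge(d+k)/(k+1)$. Equality holds for the Boolean matroid on $n>2k$ elements, where $d=n-2k$.
\end{example}

\section{Log-concavity at long range}\label{sec:long}

Example~\ref{ex:covers} is not enough for our purposes, because a single flat with few covers makes it useless. We will choose a quotient $N$ so that, for many flats, the number of covers can be estimated from the parallel classes of $N$. The next lemma shows that few flats can identify a given pair of elements of such a class.

\begin{lemma}\label{lm:pair}
Let $N$ be a quotient of $M$, let $b\ne b'$ be parallel non-loop elements of $N$, and let $i\ge1$. At most $W_{i-1}$ flats $L$ of rank $i$ satisfy both $b\notin\overline L$ and $L\vee b=L\vee b'$.
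\end{lemma}

\begin{proof}
Let $L$ be such a flat, let $I$ be a basis of $L$, and put $P=L\vee b$. Then $I\cup b$ is a basis of $P$, and $b'\in P\setminus L$. Since $M$ is simple, the fundamental circuit of $b'$ with respect to $I\cup b$ contains some $e\in I$. The flat $L'=\cl(I\setminus e)$ has rank $i-1$, and $P=L'\vee\{b,b'\}$.

As $b$ and $b'$ are parallel in $N$, we have $\rk_N(P)\le\rk_N(L')+1$. As $b\notin\overline L$, we have $\rk_N(P)=\rk_N(L)+1$. It follows that $\overline{L'}=\overline L$. Thus $P\cap\overline{L'}$ is a flat that contains $L$, is contained in $P$, and does not contain $b$. We conclude that
\[
L=\bigl(L'\vee\{b,b'\}\bigr)\cap\overline{L'},
\]
so $L$ is determined by $L'$.
\end{proof}

Until the end of the proof of Lemma~\ref{lm:frame}, we fix positive integers $k$, $m$, and $R$ with $R\ge2^{11}k$. We also fix a set $S\subseteq E$ that is the union of $m$ pairwise disjoint independent sets of size $R$, and we put $n=\abs S=mR$. For every $X\subseteq E$, we have
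\begin{equation}\label{eq:spread}
\abs{S\cap X}\le m\,\rk(X).
\end{equation}

Let $N$ be a quotient of $M$. For a flat $G$ and an element $b\in S\setminus\overline G$, the \emph{$G$-class} of $b$ is
\[
[b]_G=S\cap\bigl(\overline{G\cup b}\setminus\overline G\bigr).
\]
The $G$-classes partition $S\setminus\overline G$. We call the $\varnothing$-classes \emph{fibers} and abbreviate $[b]_\varnothing$ to $[b]$. Two distinct elements of a fiber are parallel in $N$. Each fiber is contained either in $\overline G$ or in a single $G$-class.

For a real number $\theta\ge1$, we call $N$ \emph{$\theta$-stable} if $\delta(E)\le R/32$ and, for every flat $G$ of rank at most $2k$, at least $3n/4$ of the elements $b\in S$ satisfy
\begin{equation}\label{eq:stable}
b\notin\overline G\qquad\text{and}\qquad\abs{[b]_G}\le\theta\,\abs{[b]}.
\end{equation}
Whether $b$ satisfies \eqref{eq:stable} depends only on its fiber. We also note that if $\delta(E)\le R/32$ and $\rk G\le 2k$, then
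\begin{equation}\label{eq:small}
\rk(\overline G)\le 2k+R/32\le R/16.
\end{equation}

\begin{lemma}\label{lm:growth}
If $M$ has a $\theta$-stable quotient, then $(k+1)\lambda_k\ge n/(128\theta)$.
\end{lemma}

\begin{proof}
We show that $(i+1)\lambda_i\ge n/(128\theta)$ for $0\le i\le k$, by induction on $i$. The case $i=0$ holds because $\lambda_0=\abs E\ge n$. Let $1\le i\le k$, and put $\lambda=\lambda_{i-1}$, so that $i\lambda\ge n/(128\theta)$.

We first select the flats to which Proposition~\ref{prop:expansion} will be applied. Let $L$ be a flat of rank $i$ and let $\Phi$ be a fiber. If $\Phi$ is disjoint from $\overline L$, let $c(L,\Phi)$ be the number of ordered pairs $(b,b')\in\Phi^2$ with $L\vee b=L\vee b'$. Otherwise, put $c(L,\Phi)=0$. Treating the pairs with $b=b'$ separately, Lemma~\ref{lm:pair} gives
\[
\sum_L c(L,\Phi)\ \le\ \abs\Phi\,W_i+\abs\Phi^2\,W_{i-1}\ =\ \abs\Phi\,\bigl(1+\abs\Phi/\lambda\bigr)\,W_i.
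\]
Hence the average over $L$ of the quantity
\[
\sigma(L)=\sum_\Phi\frac{c(L,\Phi)}{1+\abs\Phi/\lambda}
\]
is at most $n$. Let $\mathcal L$ be the set of rank $i$ flats with $\sigma(L)\le2n$. Then $\abs{\mathcal L}\ge W_i/2$.

Fix $L\in\mathcal L$ and a transverse extension $G$ of $L$ of rank at most $2i$. Let $d(G)$ be the number of transverse covers of $G$. We claim that
\begin{equation}\label{eq:claim}
d(G)\ge n/(64\theta).
\end{equation}
Call a fiber $\Phi$ \emph{good} if its elements satisfy \eqref{eq:stable} and
\[
c(L,\Phi)\le8\abs\Phi\bigl(1+\abs\Phi/\lambda\bigr).
\]
Since $\sigma(L)\le2n$, the fibers violating the last inequality have total size at most $n/4$. So the good fibers have total size at least $n/2$.

For a good fiber $\Phi$, let $\nu(\Phi)$ be the number of distinct flats $G\vee b$ with $b\in\Phi$. These are all transverse covers of $G$. Suppose that $b,b'\in\Phi$ and $G\vee b=G\vee b'$. The flat $Z=L\vee\{b,b'\}$ lies between $L$ and $G\vee b$, so it is a transverse extension of $L$. Therefore
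\[
\rk Z-\rk L=\rk_N(Z)-\rk_N(L)\le1,
\]
which forces $L\vee b=L\vee b'$. Thus at most $c(L,\Phi)$ ordered pairs in $\Phi$ give the same cover of $G$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:nu}
\nu(\Phi)\ \ge\ \frac{\abs\Phi^2}{c(L,\Phi)}\ \ge\ \frac{\abs\Phi}{8(1+\abs\Phi/\lambda)}\ \ge\ \frac{\min(\abs\Phi,\lambda)}{16}.
\end{equation}
Elements of different $G$-classes give different covers of $G$. Hence
\begin{equation}\label{eq:sum}
d(G)\ \ge\ \sum_C\ \max_{\Phi\subseteq C\text{ good}}\nu(\Phi),
\end{equation}
where $C$ runs over the $G$-classes that contain a good fiber. We now split into two cases.

First suppose that the good fibers of size at most $\lambda$ have total size at least $n/4$. The maximum in \eqref{eq:sum} is at least the sum of $\nu(\Phi)\abs\Phi/\abs C$ over the good fibers $\Phi\subseteq C$, because the weights $\abs\Phi/\abs C$ add up to at most one. Each weight is at least $1/\theta$ by \eqref{eq:stable}. So \eqref{eq:nu} gives
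\[
d(G)\ \ge\ \frac1\theta\sum_{\Phi\text{ good}}\nu(\Phi)\ \ge\ \frac1\theta\cdot\frac1{16}\cdot\frac n4\ =\ \frac{n}{64\theta}.
\]

Otherwise, the union $X$ of the good fibers of size greater than $\lambda$ has at least $n/4$ elements, so $\rk X\ge R/4$ by \eqref{eq:spread}. If $X$ meets $s$ of the $G$-classes, then $\rk_N(X)\le2k+s$, and hence
\[
\rk X\le s+2k+R/32\le s+R/16.
\]
It follows that $s\ge3R/16$. By \eqref{eq:nu}, \eqref{eq:sum}, and the induction hypothesis,
\[
d(G)\ \ge\ \frac{3R}{16}\cdot\frac{\lambda}{16}\ \ge\ 2i\lambda\ \ge\ \frac n{64\theta}.
\]

This proves \eqref{eq:claim}. Proposition~\ref{prop:expansion}, with $i$ in place of $k$ and $d=\lceil n/(64\theta)\rceil$, now gives $(i+1)W_{i+1}\ge dW_i/2$. This completes the induction.
\end{proof}

It remains to find stable quotients. We do this first for an arbitrary matroid and then, with a bounded value of $\theta$, for a frame matroid.

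\begin{lemma}\label{lm:general}
The matroid $M$ has a $\theta$-stable quotient with $\theta=2m^{2^9k/R}$.
\end{lemma}

\begin{proof}
For a flat $V$ and an element $b\in S$, put
\[
f_V(b)=\begin{cases}
16m&\text{if $b\in V$,}\\
\min\bigl(16m,\ \abs{S\cap((V\vee b)\setminus V)}\bigr)&\text{if $b\notin V$.}
\end{cases}
\]
Then $1\le f_V(b)\le f_U(b)\le16m$ for all flats $V\subseteq U$. Define
\[
\Psi(V)=\frac1n\sum_{b\in S}\log f_V(b)\qquad\text{and}\qquad\varepsilon=\frac{32\log(16m)}{R}.
\]
Choose a flat $V$ maximizing $\Psi(V)-\varepsilon\rk V$. Comparing $V$ with the empty flat gives $\varepsilon\rk V\le\log(16m)$, so $\rk V\le R/32$. Let $N$ be the quotient defined by \eqref{eq:quotient} with $M^+=M$ and this choice of $V$. It has $\delta(E)\le R/32$.

Let $G$ be a flat of rank at most $2k$, and put $U=V\vee G=\overline G$. The choice of $V$ gives $\Psi(U)-\Psi(V)\le2k\varepsilon$. The terms $\log(f_U(b)/f_V(b))$ are nonnegative, so at most $n/8$ of them exceed $16k\varepsilon$. Since $2^9k/R\le1/4$, we have
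\[
e^{16k\varepsilon}=(16m)^{2^9k/R}\le\theta.
\]
Thus $f_U(b)\le\theta f_V(b)$ for all but at most $n/8$ elements $b\in S$.

At most $R/16$ of the $G$-classes have more than $16m$ elements. By \eqref{eq:small}, the union of these classes with $U$ has rank at most $R/8$. By \eqref{eq:spread}, it contains at most $n/8$ elements of $S$. Every other $b\in S$ lies outside $\overline G$ and satisfies $f_U(b)=\abs{[b]_G}$ and $f_V(b)\le\abs{[b]}$. So at least $3n/4$ elements of $S$ satisfy \eqref{eq:stable}.
\end{proof}

\begin{lemma}\label{lm:frame}
If $M$ is a frame matroid, then it has a $3$-stable quotient.
\end{lemma}

\begin{proof}
Let $M$ be a restriction of $M^+$, and let $B$ be a basis of $M^+$ such that each element is spanned by at most two members of $B$. The \emph{support} of an element is the smallest subset of $B$ that spans it. The \emph{degree} of a member of $B$ is the number of elements of $S$ whose support contains it. The degrees add up to at most $2n$. Let $V$ consist of $\lfloor R/32\rfloor$ members of $B$ of largest degree. Each member of $B\setminus V$ then has degree at most $2n/(R/32)=64m$. Let $N$ be the quotient defined by \eqref{eq:quotient}. It has $\delta(E)\le R/32$.

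Let $G$ be a flat of rank at most $2k$. Let $A$ be the set of members of $B\setminus V$ that occur in the supports of a fixed basis of $G$. Then $\abs A\le4k$, and $V\cup A$ spans $G$. Let $T$ be the set of elements of $S$ whose support meets $A$. We have
\[
\abs T\le4k\cdot64m\le n/8.
\]

We claim that $[b]_G\setminus T\subseteq[b]$ for every $b\in S\setminus(T\cup\overline G)$. Let $b'\in[b]_G\setminus T$. In $M^+$, the set $V\cup\{b,b'\}$ is spanned by $B\setminus A$. Adding $A$ to any subset of it therefore raises the rank by exactly $\abs A$. Since $V\cup A\cup b$ spans $b'$, it follows that $V\cup b$ spans $b'$. Also $b'\notin\overline G\supseteq\overline\varnothing$, so $b'\in[b]$, as claimed.

If such an element $b$ has $\abs{[b]_G}>3\abs{[b]}$, then the claim gives
\[
\abs{[b]_G\cap T}>2\abs{[b]}\ge2\abs{[b]_G\setminus T}.
\]
Summing over the $G$-classes in which this happens, we see that there are at most $\abs T/2\le n/16$ such elements. Finally, $\abs{S\cap\overline G}\le n/16$ by \eqref{eq:spread} and \eqref{eq:small}. So at most $n/8+n/16+n/16=n/4$ elements of $S$ violate \eqref{eq:stable} with $\theta=3$.
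\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
For (1), put $R=\lceil j/2\rceil$ and let $S$ be the union of $m_R$ pairwise disjoint independent sets of size $R$. By maximality, $\rk(E\setminus S)\le R-1$. Choose a basis $I$ of each flat $F$ of rank $j+1$. At least $j+2-R\ge R$ elements $b$ of $I$ lie in $S$. Each gives a pair $(\cl(I\setminus b),b)$ consisting of a flat of rank $j$ and an element of $S$, and this pair determines $F$. Hence $RW_{j+1}\le\abs S\,W_j=m_RRW_j$.

For (2), apply Lemmas~\ref{lm:growth} and~\ref{lm:general} with $m=m_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $R=\lceil j/2\rceil\ge2^{11}uk$. Using Theorem~\ref{thm:sandwich}, together with $k+1\le2k$ and $m_R\ge1$, we obtain
\[
\lambda_k\ \ge\ \frac{R}{2^9k}\,m_R^{\,1-2^9k/R}\ \ge\ u\,m_R^{\,1-1/u}\ \ge\ u\,\lambda_j^{\,1-1/u}.\qedhere
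\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Put $u=\max(3,\log x)$, so that $x^{1/u}\le e<u$. If $\lambda_j\ge x$, then Theorem~\ref{thm:main} gives $\lambda_k\ge ux^{1-1/u}>x$, a contradiction. The last assertion is the case $x=\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
The simplification of a frame matroid is a frame matroid. Put $R=\lceil j/2\rceil\ge2^{11}k$ and $m=m_R$. Lemmas~\ref{lm:growth} and~\ref{lm:frame} and Theorem~\ref{thm:sandwich}(1) give
\[
(k+1)\lambda_k\ \ge\ \frac{mR}{384}\ \ge\ \frac{j\lambda_j}{768}.
\]
Since $j\ge2^{12}k>768(k+1)$, this implies $\lambda_k>\lambda_j$.
\end{proof}

\begin{remark}
If every flat of rank at most $2k+1$ has at most $s$ elements, then $M$ is an $s$-stable quotient of itself. The preceding proof then gives $\lambda_k>\lambda_j$ whenever $2^{12}ks\le j<r$. So for matroids representable over a fixed finite field, Mason's inequality holds for all $j$ beyond a threshold that depends only on $k$ and the field.
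\end{remark}

\begin{example}\label{ex:pg}
Fix $R>2k$, and let $M$ be the projective geometry of rank $R$ over $\mathbb F_q$, where $q$ tends to infinity. The complement of a hyperplane has $q^{R-1}$ points, so removing bases greedily shows that $m_R=\Theta(q^{R-1})$. On the other hand, $W_i=\Theta(q^{i(R-i)})$. Hence
\[
\lambda_k=\Theta(q^{R-2k-1})=\Theta\bigl(m_R^{\,1-2k/(R-1)}\bigr).
\]
The exponent in Theorem~\ref{thm:sandwich}(2) is thus best possible, apart from the constant multiplying $k/R$. Removing the power from Theorem~\ref{thm:main} would require a finer invariant than $m_R$.
\end{example}

\section{Failures at short range}\label{sec:short}

We finish by showing that the linear gap between $k$ and $j$ in Theorem~\ref{thm:main} is needed for any lower bound on $\lambda_k$ that grows with $\lambda_j$. We follow the plan of \cite{DLLW}, which applies direct sums and Whittle's $q$-lift \cite{Whittle} to a generalized theta graph. The difference is that we replace the long paths of that graph by long lines, which keeps the rank bounded. We use the following formula of Bonin and Qin \cite[Lemma 4]{BoninQin}: if $\widetilde M$ is a $q$-lift of a simple $\mathbb F_q$-representable matroid $M$ of rank $r$, then
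\begin{equation}\label{eq:lift}
W_i(\widetilde M)=q^iW_i(M)+W_{i-1}(M)\qquad\text{for $1\le i\le r$.}
\end{equation}

\begin{proposition}\label{prop:sharp}
For each positive integer $s$, there is a sequence of matroids of rank $10s+1$ along which $\lambda_{7s}\to0$ and $\lambda_{9s-1}\to\infty$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph with vertices $x,y,z_1,z_2,z_3$, consisting of the edge $xy$ and the six \emph{marked} edges $xz_i$ and $z_iy$. Its matroid has rank $4$. Let $H_t$ be obtained from this matroid by attaching a line with $t+1$ points at each marked edge, using parallel connections \cite[\textsection 7.1]{Oxley}. Then $H_t$ is a simple matroid of rank $10$, and it is representable over every field with at least $t$ elements.

A flat of $H_t$ consists of a flat $F$ of $\Gamma$ together with a flat of each attached line that agrees with $F$ at the marked edge. If $c(F)$ is the number of marked edges outside $F$, we therefore have
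\[
\sum_iW_i(H_t)\,v^i=\sum_Fv^{\rk F}(1+tv)^{c(F)}(1+v)^{6-c(F)}.
\]
The flat $\{xy\}$ contains no marked edge. Every flat of rank $2$ contains at least two marked edges, and the triangle $xyz_1$ contains exactly two. The complement of a flat of rank $3$ is a bond, and a bond of $\Gamma$ contains either two or three marked edges, with three occurring. So the largest values of $c(F)$ in coranks $0,1,2,3$ are $0,3,4,6$.

It follows that, as $t$ tends to infinity, $H_t$ has $\Theta(t^{a(\eta)})$ flats of corank $\eta$, where
\[
a(0)=0,\qquad a(1)=3,\qquad a(2)=4,\qquad a(3)=6,\qquad a(\eta)\le6\text{ for $4\le\eta\le10$}.
\]
Let $M$ be the direct sum of $s$ copies of $H_t$. The number of flats of $M$ of corank $\eta$ is $\Theta(t^{a})$, where $a$ is the maximum of $a(\eta_1)+\dots+a(\eta_s)$ subject to $\eta_1+\dots+\eta_s=\eta$. Each term satisfies $a(\eta_i)\le3(\eta_i+1)/2$, so $a\le\lfloor3(\eta+s)/2\rfloor$. When $s\le\eta\le3s$, equality is attained by taking every $\eta_i$ in $\{1,2,3\}$, with at most one equal to $2$. As $M$ has rank $10s$, we obtain
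\[
W_{7s}=\Theta(t^{6s}),\quad W_{7s+1}=\Theta(t^{6s-2}),\quad W_{9s-1}=\Theta(t^{3s+1}),\quad W_{9s}=\Theta(t^{3s}).
\]
Thus $\lambda_{7s}(M)=\Theta(t^{-2})$ and $\lambda_{9s-1}(M)=\Theta(t^{-1})$.

By Bertrand's postulate, there is a prime $q=\Theta(t^{3/2})$ with $q\ge t$. Let $\widetilde M$ be a $q$-lift of $M$. It has rank $10s+1$. Since $M$ has $O(t)$ elements, $W_{i-1}(M)=O(t^{i-1})=o(q^i)$. So \eqref{eq:lift} gives $\lambda_i(\widetilde M)\sim q\,\lambda_i(M)$ for $1\le i<10s$. We conclude that $\lambda_{7s}(\widetilde M)=\Theta(t^{-1/2})$ and $\lambda_{9s-1}(\widetilde M)=\Theta(t^{1/2})$.
\end{proof}

\begin{thebibliography}{BHMPW}

\bibitem[Bec83]{Beck}
J.~Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry}, Combinatorica \textbf{3} (1983), 281--297.

\bibitem[Bj\"o92]{Bjorner}
A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, Matroid applications, Cambridge Univ. Press, 1992, pp.~226--283.

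\bibitem[BQ01]{BoninQin}
J.~E. Bonin and H.~Qin, \emph{Tutte polynomials of $q$-cones}, Discrete Math. \textbf{232} (2001), 95--103.

\bibitem[BHMPW]{BHMPW}
T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem[DLLW26]{DLLW}
A.~Divoux, M.~Larson, C.~Lowen, and S.~Wang, \emph{Matroid flat counts can have many peaks}, arXiv:2608.07342.

\bibitem[DLW26]{DLW}
A.~Divoux, C.~Lowen, and S.~Wang, \emph{Matroid flat counts are not unimodal}, arXiv:2607.22515.

\bibitem[Do16]{Do}
T.~Do, \emph{Extending Erd\H{o}s--Beck's theorem to higher dimensions}, arXiv:1607.00048.

\bibitem[DLM26]{DLM}
Y.~Dong, Y.~Liu, and J.~Mao, \emph{A weighted inequality for matroid flats and log-concavity of Whitney numbers}, arXiv:2610.29893.

\bibitem[DW74]{DW1}
T.~A. Dowling and R.~M. Wilson, \emph{The slimmest geometric lattices}, Trans. Amer. Math. Soc. \textbf{196} (1974), 203--215.

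\bibitem[DW75]{DW2}
T.~A. Dowling and R.~M. Wilson, \emph{Whitney number inequalities for geometric lattices}, Proc. Amer. Math. Soc. \textbf{47} (1975), 504--512.

\bibitem[HW17]{HW}
J.~Huh and B.~Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. \textbf{218} (2017), 297--317.

\bibitem[Lar26]{Larson}
M.~Larson, \emph{Counterexamples to two conjectures about matroids}, arXiv:2607.02208.

\bibitem[Lun16]{Lund}
B.~Lund, \emph{Essential dimension and the flats spanned by a point set}, arXiv:1602.08002.

\bibitem[Mas72]{Mason}
J.~H. Mason, \emph{Matroids: unimodal conjectures and Motzkin's theorem}, Combinatorics (Oxford, 1972), Inst. Math. Appl., 1972, pp.~207--220.

\bibitem[Mot51]{Motzkin}
T.~Motzkin, \emph{The lines and planes connecting the points of a finite set}, Trans. Amer. Math. Soc. \textbf{70} (1951), 451--464.

\bibitem[Oxl11]{Oxley}
J.~Oxley, \emph{Matroid theory}, second ed., Oxford Univ. Press, 2011.

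\bibitem[Rot71]{Rota}
G.-C. Rota, \emph{Combinatorial theory, old and new}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 3, Gauthier-Villars, 1971, pp.~229--233.

\bibitem[Sey82]{Seymour}
P.~D. Seymour, \emph{On the points-lines-planes conjecture}, J. Combin. Theory Ser. B \textbf{33} (1982), 17--26.

\bibitem[Sto75]{Stonesifer}
J.~R. Stonesifer, \emph{Logarithmic concavity for edge lattices of graphs}, J. Combin. Theory Ser. A \textbf{18} (1975), 36--46.

\bibitem[Whi89]{Whittle}
G.~Whittle, \emph{$q$-lifts of tangential $k$-blocks}, J. London Math. Soc. (2) \textbf{39} (1989), 9--15.

\bibitem[Zas94]{Zaslavsky}
T.~Zaslavsky, \emph{Frame matroids and biased graphs}, European J. Combin. \textbf{15} (1994), 303--307.

\end{thebibliography}

\end{document}
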